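\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Hcap}{H^1_{\mathrm{cap}}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
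\title[Quaternionic cohomology without axial symmetry]{Vanishing of quaternionic cohomology groups without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prezelj and Vlacci proved that $H^1(\Omega,\SR^*)=0$ when both the domain $\Omega\subset\bH$ and its coverings are axially symmetric. We remove both assumptions. The caps of a domain are the components of its intersections with the spheres $x+y\bS$. For coverings by unions of caps, vanishing holds if and only if the space of caps is Hausdorff (Theorem \ref{main1}). For arbitrary coverings, we characterize topologically the domains on which all additive, or all slice--preserving multiplicative, Cousin problems are solvable (Theorem \ref{main2}). We do the same for $\SR^*$ on several classes of domains, and we prove that on general domains no topological characterization for $\SR^*$ exists (Theorem \ref{main3}). Applications concern star--shaped domains, divisors and jet interpolation.
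\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Sheaves of slice--regular functions were studied by Colombo, Sabadini and Struppa \cite{CSS}. Write $\SR$ for the sheaf of slice--regular functions, $\SR_\R$ for the slice--preserving ones, and $\SR^*$, $\SR_\R^*$ for their units. The main theorem of Prezelj and Vlacci \cite{PV} states that $H^1(\Omega,\SR^*)=0$, provided that the domain $\Omega$ and the coverings used to define cohomology are axially symmetric. They prove the same for the other three sheaves, deduce theorems on divisors and jets, and give a nonsymmetric open set on which the additive problem fails. Bisi and Winkelmann \cite{BW} have since prescribed zeroes and values over alternative $*$-algebras, again on axially symmetric domains.

Slice--regular function theory is also available without axial symmetry \cite{DRS,GSt1,GSt2,GhS}. In this paper we study Cousin problems on arbitrary domains and with arbitrary open coverings.

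A \emph{cap} of $\Omega$ is a connected component of a set $\Omega\cap(x+y\bS)$. We call $\Omega$ \emph{separated} if its space of caps is Hausdorff. We write $\Hcap$ for cohomology with respect to coverings by open unions of caps. On an axially symmetric domain, which is always separated, this is exactly the cohomology of \cite{PV}.

\begin{theorem}[Main Theorem 1]\label{main1}
For any domain $\Omega\subset\bH$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is separated;
\item[(b)] $\Hcap(\Omega,\SR^*)=0$;
\item[(c)] an $\SR^*$-cocycle on an arbitrary open covering of $\Omega$ is trivial if and only if its holonomy along every cap is trivial.
\end{itemize}
The same holds for $\SR_\R^*$, $\SR$ and $\SR_\R$.
\end{theorem}

From now on $H^1$ refers to \emph{all} open coverings. A loop contained in a cap is \emph{vanishing} if it can be deformed to a point through loops contained in caps. It is \emph{negligible} if it arises from constant loops by repeated use of such deformations and of rational homology relations inside caps (Definition \ref{loops}).

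\begin{theorem}[Main Theorem 2]\label{main2}
Let $\Omega\subset\bH$ be any domain.
\begin{itemize}
\item[(1)] $H^1(\Omega,\SR)=0$ if and only if $\Omega$ is separated and every cap loop is negligible. The same holds for $\SR_\R$.
\item[(2)] $H^1(\Omega,\SR_\R^*)=0$ if and only if $\Omega$ is separated and every cap loop is both negligible and zero in $H_1(\Omega,\Z)$.
\item[(3)] If $\Omega$ is separated and the fundamental group of each cap is generated by vanishing loops, then $H^1(\Omega,\SR^*)=0$. If $H^1(\Omega,\SR^*)=0$, then the conditions in {\rm(2)} hold.
\item[(4)] If all caps have trivial or cyclic fundamental group, then $H^1(\Omega,\SR^*)=0$ if and only if $\Omega$ is separated and every cap loop is vanishing.
\end{itemize}
\end{theorem}

In particular, the theorem of \cite{PV} holds for all open coverings. One would like to replace (3) by a necessary and sufficient topological condition valid for all domains. This is impossible.

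\begin{theorem}[Main Theorem 3]\label{main3}
There are bounded semialgebraic separated domains $\Omega,\Omega'\subset\bH$ with
\[H^1(\Omega,\SR^*)=0,\qquad H^1(\Omega',\SR^*)\neq0,\]
and a diffeomorphism of $\bH$ which maps $\Omega$ onto $\Omega'$, preserves every slice and permutes the spheres $x+y\bS$.
\end{theorem}

Our method is to work on the space of caps. Cartan coverings and splitting lemmas are replaced by an explicit Weierstrass formula (Lemma \ref{weier}), which also gives a short proof of the theorem of \cite{PV}. The main analytic step is Proposition \ref{duality}, which produces holomorphic functions subject to an infinite system of local linear relations. Theorem \ref{main3} comes from encoding a curve of genus three in the holonomy.

Several ideas are borrowed. Caps and locally slice functions come from Gentili and Stoppato \cite{GSt2}. Hausdorffness of a leaf space appears in Suzuki's criterion for solving $\partial u/\partial x_1=f$ \cite{Su}, and vanishing loops are modelled on Novikov's vanishing cycles of foliations. The proof of Proposition \ref{duality} follows the duality scheme of Malgrange \cite{M}. Lemma \ref{rigid} is an elementary instance of the rigidity phenomenon of Borel and Tits \cite{BT}.

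The main theorems are proved in Section \ref{cousin}, and Section \ref{applications} contains the applications.

\section{Preliminary results}\label{prelim}

Let $\bS=\{I\in\bH:I^2=-1\}$. Let $\bH_\C=\bH+\iota\bH$ be the complexification of $\bH$, with centre $\C=\R+\iota\R$ and involution $\overline{a+\iota b}=a-\iota b$. We identify $\bH_\C$ with $M_2(\C)$ so that the idempotents $e=(1-\iota i)/2$ and $\bar e=1-e$ become $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,1)$.

Let $\C^+$ be the open upper half-plane and $B=\C^+\cup\R$. The map
\[\varpi:\bH\to B,\qquad \varpi(x+Iy)=x+\iota y\quad(y\ge0,\ I\in\bS),\]
is continuous and open. We identify $\bH\setminus\R$ with $\C^+\times\bS$.

For $V\subset B$ open, let $\cA(V)$ be the ring of holomorphic $\bH_\C$-valued functions $F$ on the union of $V$ and its reflection such that $F(\bar z)=\overline{F(z)}$. These are the holomorphic \emph{stem functions} of \cite{GP}. The $\C$-valued ones form $\cA_\R(V)$. The sheaves of units are $\cA^*$ and $\cA_\R^*$. The sheaf of meromorphic stem germs with $\det F\not\equiv0$ is $\cM^\times$. A stem function $F=F_1+\iota F_2$ induces the function $x+Iy\mapsto F_1(x+\iota y)+IF_2(x+\iota y)$.

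\begin{definition}[Slice--regular function]
For an open set $U\subset\bH$, a function $f:U\to\bH$ belongs to $\SR(U)$ if near each $q\in U$ it is induced by a germ in $\cA_{\varpi(q)}$.
\end{definition}

The germ is unique, since two different values of $I$ determine $F_1$ and $F_2$. Thus $\SR=\varpi^{-1}\cA$, and the $*$-product is the product of stem germs. Likewise $\SR_\R$, $\SR^*$, $\SR^*_\R$ are the inverse images of $\cA_\R$, $\cA^*$, $\cA_\R^*$. We always compute with stem germs and omit the symbol $*$.

\begin{remark}
On axially symmetric open sets these are the classes of \cite{PV}. On any slice domain, $\SR(U)$ consists of all slice--regular functions in the original sense of Gentili and Struppa, by the local representation formula of \cite{GSt1}. Membership in $\SR^*$ means that the symmetrization $f^s$, which is induced by $\det F$, has no zeroes.
\end{remark}

We use the following classical facts about a Riemann surface $Y$ without compact components \cite[\S\S23, 26, 30]{F}.
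\begin{itemize}
\item[(F1)] $H^q(Y,\cO)=0$ for $q\geq1$.
\item[(F2)] Every divisor on $Y$ is principal, and finite jets on a closed discrete set can be interpolated by a holomorphic function.
\item[(F3)] Every holomorphic vector bundle on $Y$ is trivial.
\item[(F4)] The union of a compact set and the relatively compact components of its complement is compact.
\end{itemize}

\subsection{The space of caps}

Fix a domain $\Omega\subset\bH$. Its caps are the components of the fibres of $\varpi|_\Omega$; each real point of $\Omega$ is a cap. Let $X$ be the set of caps with the quotient topology. Then $\varpi|_\Omega$ factors as
\[\Omega\xrightarrow{\ \rho\ }X\xrightarrow{\ p\ }B .\]

If $\{z_0\}\times L\subset\Omega\setminus\R$ is compact, then $\{z\}\times L\subset\Omega$ for $z$ near $z_0$. So every path, homotopy or singular chain $\gamma$ in a nonreal cap over $z_0$ has a copy $\gamma_z$ over each nearby $z$. We call it a \emph{slide} of $\gamma$.

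\begin{lemma}\label{caps}
The map $\rho$ is open, $p$ is a local homeomorphism, and points of $X$ are closed. For every sheaf of sets $\mathcal F$ on $X$ and every open $V\subset X$ we have $(\rho^{-1}\mathcal F)(\rho^{-1}V)=\mathcal F(V)$.
\end{lemma}

\begin{proof}
Let $U\subset\Omega$ be open and let the cap of $q$ meet $U$. If $q$ is real, then $q\in U$. Otherwise join $q$ to $U$ inside its cap. Sliding this path shows that the caps of all points in a small connected product neighbourhood of $q$ meet $U$. So $\rho$ is open.

The map $p$ is continuous and open because $\varpi$ is. A Euclidean ball $Q\subset\Omega$ meets every sphere in a connected set, so $p$ is injective on $\rho(Q)$. Points of $X$ are closed because caps are closed in $\Omega$.

Finally, a section of $\rho^{-1}\mathcal F$ is a continuous lift of $\rho$ to the \'etale space of $\mathcal F$. Stalks are discrete and caps are connected, so the lift factors through $\rho$.
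\end{proof}

We denote the inverse images of $\cA$, $\cA_\R$, etc.\ on $X$ by the same letters. Then $\SR(\rho^{-1}V)=\cA(V)$.

\begin{definition}[Separated domain]
The domain $\Omega$ is \emph{separated} if $X$ is Hausdorff. Equivalently: if $q_n\to q$ and $q_n'\to q'$ in $\Omega$, and $q_n,q_n'$ lie in a common cap for every $n$, then so do $q,q'$.
\end{definition}

If all the sets $\Omega\cap(x+y\bS)$ are connected, then $p$ is injective and $\Omega$ is separated.

When $\Omega$ is separated, $X$ is a connected noncompact second countable surface with boundary $\partial X=\Omega\cap\R$. Let $Y=X\cup\sigma(X)$ be its double, with involution $\sigma$. The rule $p\circ\sigma=\bar p$ extends $p$ to a local homeomorphism $Y\to\C$. Hence $Y$ is a Riemann surface without compact components, and $\sigma$ is antiholomorphic. Put $F^\#=\overline{F\circ\sigma}$, so that $(FG)^\#=F^\#G^\#$. Then $\cA(V)$ consists of the holomorphic maps $F:V\cup\sigma(V)\to\bH_\C$ with $F^\#=F$.

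\subsection{Cap loops}

\begin{definition}\label{loops}
A \emph{cap loop} is a loop contained in a cap. A \emph{deformation} is a free homotopy in $\Omega$ through cap loops. A cap loop is \emph{vanishing} if it can be deformed to a constant loop. The \emph{negligible} loops form the smallest class $\mathcal N$ of cap loops such that
\begin{itemize}
\item[(N1)] $\mathcal N$ contains the constant loops and is invariant under deformations;
\item[(N2)] a loop in a cap $C$ belongs to $\mathcal N$ if its class in $H_1(C,\Q)$ is a linear combination of classes of loops of $\mathcal N$ lying in $C$.
\end{itemize}
\end{definition}

\begin{remark}\label{near}
A cap loop uniformly close to a given nonreal cap loop $\gamma$ is freely homotopic, in its own cap, to a slide of $\gamma$. A cap loop close to a real point of $\Omega$ lies in a cap which is a whole sphere or a point, so it is null-homotopic there.
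\end{remark}

\section{Sheaf theory without axial symmetry}\label{sheaves}

Let $\cG$ be one of $\SR$, $\SR_\R$, $\SR^*$, $\SR_\R^*$, with the group law written multiplicatively. A cocycle on an open covering $\{U_k\}$ of $\Omega$ is a family $c_{kl}\in\cG(U_k\cap U_l)$ with $c_{kl}c_{lm}=c_{km}$. It is \emph{trivial} if $c_{kl}=h_kh_l^{-1}$ with $h_k\in\cG(U_k)$. Triviality is unaffected by refinement. The notation $H^1(\Omega,\cG)=0$ means that all cocycles are trivial.

A covering is \emph{saturated} if its members are unions of caps, and $\Hcap$ is defined using saturated coverings only. By Lemma \ref{caps},
\[\Hcap(\Omega,\SR^*)=H^1(X,\cA^*),\]
and similarly for the other three sheaves.

On a cap $C$ over $z$, a cocycle $c$ is locally constant, with values in a discrete group of stem germs at $z$. It therefore has a monodromy.

\begin{definition}[Holonomy]
Divide a loop $\gamma$ in $C$ into consecutive arcs lying in $U_{k_0},\dots,U_{k_m}$. The \emph{holonomy} of $c$ along $\gamma$ is the stem germ
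\[\hol(\gamma)=c_{k_0k_1}c_{k_1k_2}\cdots c_{k_mk_0},\]
where each factor is the germ at the corresponding division point. For an additive cocycle we call it the \emph{period}.
\end{definition}

With the base point and $k_0$ fixed, $\hol$ is a homomorphism on $\pi_1(C)$. Up to conjugation, $\hol(\gamma)$ depends only on the free homotopy class of $\gamma$ in $C$ and on the cohomology class of $c$. In particular, trivial cocycles have trivial holonomy.

\begin{lemma}\label{holonomy}
Let $c$ be a cocycle.
\begin{itemize}
\item[(1)] The holonomies along the slides $\gamma_z$ of a nonreal cap loop are the germs of a single holomorphic function of $z$.
\item[(2)] Vanishing loops have trivial holonomy. If $c$ is additive, negligible loops have zero period.
\item[(3)] All holonomies of $c$ are trivial if and only if the class of $c$ is represented on a saturated covering.
\end{itemize}
\end{lemma}

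\begin{proof}
(1) Slide the subdivision together with the loop. Near each division point, the relevant $c_{kl}$ is induced by one stem function.

(2) By (1), Remark \ref{near} and the identity principle, triviality of the holonomy is an open and closed condition along a deformation. Periods lie in a vector space, so the loops with zero period also satisfy (N2).

(3) On a saturated covering each cap lies in a single $U_k$, so holonomy is trivial. Conversely, assume that holonomy is trivial, and refine so that the $U_k$ are balls. Put $\hat U_k=\rho^{-1}\rho(U_k)$. For $q\in\hat U_k\cap U_l$, take a path from $U_k$ to $q$ in the cap of $q$, subdivide it, and set
\[g_{kl}(q)=c_{kk_1}c_{k_1k_2}\cdots c_{k_ml}.\]
This is independent of the choices, because holonomy is trivial and $U_k$ meets the cap in a connected set. By sliding, $g_{kl}\in\cG(\hat U_k\cap U_l)$. Since $g_{kl}c_{lm}=g_{km}$, the product $g_{kl}g_{k'l}^{-1}$ does not depend on $l$. It defines a cocycle on $\{\hat U_k\}$, and taking $l=k'$ shows that this cocycle restricts to $c$.
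\end{proof}

\section{Cousin problems on arbitrary domains}\label{cousin}

We first treat cocycles without holonomy. We then determine which loops carry periods, and end with the construction for Theorem \ref{main3}.

\subsection{Cocycles without holonomy}

\begin{lemma}[Weierstrass formula]\label{weier}
Let $\Omega$ be separated, let $Z\subset X$ be closed and discrete, and let $S_x\in\cM^\times_x$ for $x\in Z$. There is $F\in\cM^\times(X)$ such that $S_x^{-1}F\in\cA_x^*$ for $x\in Z$ and $F\in\cA^*(X\setminus Z)$.
\end{lemma}

\begin{proof}
At $x\in Z$ use the coordinate $t=p-p(x)$. If $x$ is nonreal, the Smith normal form gives
\[S_x=u_x\Delta_xv_x,\qquad \Delta_x=t^{a_x}e+t^{b_x}\bar e,\qquad u_x,v_x\in\cA_x^*,\]
with integers $a_x,b_x$. If $x$ is real, the first nonzero Laurent coefficient of $S_x$ lies in $\bH$ and is invertible. Then $S_x=t^{a_x}v_x$ with $v_x\in\cA_x^*$.

By (F2), choose a meromorphic function $g$ on $Y$ with order $a_x$ at each $x\in Z$, order $b_x$ at $\sigma(x)$ for each nonreal $x\in Z$, and no other zeroes or poles. Put $D=ge+g^\#\bar e$.

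Each germ $u_x$ has a holomorphic logarithm, by the holomorphic functional calculus. Let $n_x=|a_x-b_x|+1$. By (F2) there is a holomorphic $H_0:Y\to\bH_\C$ such that, for all nonreal $x\in Z$, the germ of $H_0-\log u_x$ at $x$ and the germ of $H_0$ at $\sigma(x)$ vanish to order at least $n_x$. Set
\[H=H_0+H_0^\#,\qquad F=\exp(H)\,D .\]
Then $F^\#=F$, and $F$ is a unit on $X\setminus Z$. At a real $x\in Z$, the germ $S_x^{-1}F=v_x^{-1}\exp(H)\,t^{-a_x}D$ is a unit. At a nonreal $x\in Z$,
\[S_x^{-1}F=v_x^{-1}\cdot\Delta_x^{-1}\bigl(u_x^{-1}\exp H\bigr)\Delta_x\cdot\Delta_x^{-1}D .\]
Since $u_x^{-1}\exp H=1+O(t^{n_x})$, the middle factor is $1+O(t)$. The outer factors are units as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Statements (b) and (c) are equivalent by Lemma \ref{holonomy}(3).

Suppose that $\Omega$ is not separated. Then some sequence $x_n$ converges in $X$ to two different points $a,b$. They lie over the same point of $B$, which must be nonreal. As $a$ is closed, $x_n\ne a$ for large $n$. Let $V$ be a small coordinate disc about $a$ and $t=p-p(a)$. On the covering $\{V,X\setminus\{a\}\}$, the functions $t$ and $1/t$ define a multiplicative and an additive slice--preserving cocycle. A splitting $t=h_1h_2^{-1}$ would give $t(x_n)\to h_1(a)h_2(b)^{-1}\neq0$. A splitting $1/t=h_1-h_2$ would make $1/t(x_n)$ converge. Both contradict $t(x_n)\to0$, so (b) fails for all four sheaves.

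Now let $\Omega$ be separated and let $c_{kl}$ be a cocycle on a covering $\{V_k\}$ of $X$. We regard it as a cocycle on the covering $\{V_k\cup\sigma(V_k)\}$ of $Y$, with $c_{kl}^\#=c_{kl}$.

{\bf Proof for $\SR$ and $\SR_\R$.} By (F1), $c_{kl}=h_k-h_l$ on $Y$. Replace $h_k$ by $(h_k+h_k^\#)/2$.

{\bf Proof for $\SR_\R^*$.} Let $\cA_\R^+\subset\cA_\R^*$ be the subsheaf of germs that are positive on $\partial X$. The map $\exp:\cA_\R\to\cA_\R^+$ is onto. Its kernel is the constant sheaf $2\pi\iota\Z$ on $X\setminus\partial X$, extended by zero. We have $H^1(X,\cA_\R)=0$. Also $H^2(X,\partial X;\Z)=0$, because $X$ is a connected noncompact surface. Hence $H^1(X,\cA^+_\R)=0$. The quotient $\cA_\R^*/\cA_\R^+$ is the constant sheaf $\{\pm1\}$ on $\partial X$, a disjoint union of intervals, so its $H^1$ vanishes too. Thus $H^1(X,\cA_\R^*)=0$.

{\bf Proof for $\SR^*$.} By (F3), $c_{kl}=m_km_l^{-1}$ with holomorphic maps $m_k:V_k\cup\sigma(V_k)\to GL_2(\C)$. Fix a nonreal $x_0\in X$ and $\psi\in\cO(Y)$ with $\psi(x_0)=1$ and $\psi(\sigma x_0)=0$. The functions
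\[S_k=\psi m_k+(\psi m_k)^\#\in\cA(V_k)\]
satisfy $S_k=c_{kl}S_l$ and are invertible at $x_0$. Since $X$ is connected, the zeroes of the functions $\det S_k$ form a closed discrete set $Z$. Apply Lemma \ref{weier} to the germs $S_k^{-1}$, choosing for each $x\in Z$ one $k$ with $x\in V_k$. Then $h_k=S_kF$ lies in $\cA^*(V_k)$ for every $k$, and $c_{kl}=h_kh_l^{-1}$.
\end{proof}

\subsection{Existence of periods}

The aim of this subsection is a converse to Lemma \ref{holonomy}(2).

\begin{theorem}\label{periods}
If $\Omega$ is separated and a cap loop $\gamma$ is not negligible, then some $\SR_\R$-cocycle on $\Omega$ has a nonzero period along $\gamma$.
\end{theorem}

We say that a sheaf of vector spaces $\cV$ satisfies the \emph{identity principle} if $\cV(D)\to\cV_x$ is injective whenever $D$ is connected and $x\in D$. No finiteness of the stalks is assumed below.

\begin{proposition}\label{duality}
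Let $S$ be a connected Riemann surface with a local biholomorphism $p:S\to\C$. Let $\cV$ be a sheaf of complex vector spaces on $S$ which satisfies the identity principle and is generated by countably many local sections. For every $x_0\in S$ and $0\ne v\in\cV_{x_0}$ there is a linear sheaf map $\phi:\cV\to\cO$ with $\phi(v)\ne0$.
\end{proposition}

\begin{proof}
The surface $S$ is noncompact. A \emph{disc} will be an open set mapped biholomorphically by $p$ onto a round disc, and $\dbar=\partial/\partial\bar p$. Let $\cD'$ be the sheaf of distributions. The operator $\dbar$ acts on the sheaf $\cV\otimes_\C\cD'$ with kernel $\cV\otimes\cO$, whose sections we call holomorphic.

{\bf Step 1: holomorphic sections.} For a holomorphic section $h$, let $L_x(h)\subset\cV_x$ be the smallest subspace with $h_x\in L_x(h)\otimes\cO_x$. On a disc about $x$ write $h=\sum_{j=1}^r s_j\otimes f_j$, with both the $s_j$ and the $f_j$ linearly independent as germs at $x$. By the two identity principles, they are independent as germs at every point of the disc. So $L(h)$ is a locally constant subsheaf of finite rank. This has two consequences.
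\begin{itemize}
\item[(i)] A holomorphic section on a connected open set is zero if one of its germs is zero.
\item[(ii)] If $h$ is holomorphic on a disc $D$, then $L(h)$ is constant on $D$ and $h\in\Gamma(D,L(h))\otimes\cO(D)$.
\end{itemize}

{\bf Step 2: duality.} Choose discs $U_k$ and sections $v_k\in\cV(U_k)$, $k\geq0$, which generate $\cV$, with $x_0\in U_0$ and $(v_0)_{x_0}=v$. The separable Fr\'echet space $E=\prod_kC^\infty(U_k)$ has dual $E'=\bigoplus_k\mathcal E'(U_k)$. For $\mu=(\mu_k)\in E'$ put $T\mu=\sum v_k\otimes\mu_k$, and let
\[R=\{\mu\in E':\ T\mu=\dbar u\text{ for some }u\in\Gamma_c(S,\cV\otimes\cD')\}.\]

The element $(\delta_{x_0},0,0,\dots)$ is not in $R$. Indeed, if $\dbar u=v_0\otimes\delta_{x_0}$ and $u$ has compact support, then $u=0$ on $S\setminus\{x_0\}$ by (i). Near $x_0$, expand $u$ in linearly independent sections of $\cV$, one of which is $v_0$. The coefficient of $v_0$ is then a fundamental solution of $\dbar$ supported at a point, which is impossible.

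We show below that $R$ is weak$^*$ closed. By the Hahn--Banach theorem there is then $(f_k)\in E$ annihilating $R$, with $f_0(x_0)\ne0$. As $R$ contains each $\dbar\mathcal E'(U_k)$, the $f_k$ are holomorphic. If a finite relation $\sum a_kv_k=0$ holds near a point $x$, then $(a_k\delta_y)_k\in R$ for $y$ near $x$, so $\sum a_kf_k=0$ near $x$. Thus $v_k\mapsto f_k$ defines the required map $\phi$.

{\bf Step 3: a finite dimensional reduction.} By the Krein--\v Smulian theorem \cite[IV.6.4]{Sc}, a subspace of $E'$ is weak$^*$ closed if it meets the polar of each zero neighbourhood in a weak$^*$ closed set. These polars are weak$^*$ metrizable. So let $\mu^n\in R$ be an equicontinuous sequence with weak$^*$ limit $\mu$, and let $T\mu^n=\dbar u^n$ with $u^n$ compactly supported. We must show that $\mu\in R$.

By equicontinuity there are $k_0$ and compact sets $K_k\subset U_k$ such that, for all $n$, $\mu_k^n=0$ for $k>k_0$ and $\operatorname{supp}\mu^n_k\subset K_k$ for $k\le k_0$. Let $K$ be the compact set obtained from $\bigcup_{k\le k_0}K_k$ as in (F4). By (i), all $u^n$ vanish outside $K$.

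The Cauchy transforms $w_k^n\in\cD'(U_k)$ of $\mu_k^n$ satisfy $\dbar w_k^n=\mu_k^n$ and converge as $n\to\infty$. Call a disc $D$ \emph{small} if for each $k\le k_0$ either $D\subset U_k$ or $D\cap K_k=\varnothing$. Small discs cover $S$. On a small disc put
\[w_D^n=\sum_{k\le k_0,\ D\subset U_k}v_k\otimes w_k^n,\qquad h_D^n=u^n-w_D^n .\]
The sections $h_D^n$ are holomorphic.

Let $S'$ be the set of $x\in S$ for which all the germs $u_x^n$ lie in $W\otimes\cD'_x$ for a single finite dimensional $W\subset\cV_x$. Let $x$ lie in a small disc $D$. By (ii) and the injectivity of $\cV(D)\to\cV_x$, we have $x\in S'$ if and only if
\[\dim\sum_n\Gamma\bigl(D,L(h_D^n)\bigr)<\infty .\]
This condition does not depend on $x\in D$, so $S'$ is open and closed. It contains $S\setminus K\ne\varnothing$, hence $S'=S$. Therefore, on each small disc $D$, all $h_D^n$ and $w_D^n$ take values in one finite dimensional space $W_D\subset\cV(D)$. Fix a norm on each $W_D$.

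{\bf Step 4: passage to the limit.} Cover $K$ by finitely many discs $D_a'\Subset D_a$ with $D_a$ small. Write $h_a^n$, $w_a^n$, $W_a$ for the objects attached to $D_a$, and set
\[M_n=1+\max_a\sup_{D_a'}|h_a^n| .\]
We claim that the sequence $h_a^n/M_n$ is locally bounded on $D_a$. Recall that holomorphic functions which converge as distributions converge locally uniformly. Near a point of $D_a\setminus K$ we have $h_a^n=-w_a^n$, which converges. A point of $D_a\cap K$ lies in a disc $D\subset D_a\cap D_b'$ for some $b$. There
\[h_a^n-h_b^n=w_b^n-w_a^n\]
converges, with values in the finite dimensional space $W_a+W_b\subset\cV(D)$, while $|h_b^n|\le M_n$. This proves the claim.

By Montel's theorem we may assume that each $h_a^n/M_n$ converges locally uniformly on $D_a$, and that $1/M_n\to\ve\in[0,1]$. The limits of $u^n/M_n$ on the discs $D_a$ agree on overlaps and vanish outside $K$. They define a section $u$ supported in $K$, with $\dbar u=\ve T\mu$. If $\ve=0$, then $u$ is holomorphic and $\max_a\sup_{D_a'}|u|=1$, contradicting (i). So $\ve>0$ and $\mu\in R$.
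\end{proof}

\begin{proof}[Proof of Theorem \ref{periods}]
Let $S=X\setminus\partial X$. For $x\in S$, let $\cV_x$ be the quotient of $H_1(\rho^{-1}(x),\Q)$ by the span of the negligible loops. By (N2), a loop is zero in $\cV_x$ exactly when it is negligible. Every homology class has the form $r[\alpha]$ with $r\in\Q\setminus\{0\}$ and $\alpha$ a loop. We declare the families of slides $r[\alpha_z]$ to be local sections of $\cV$.

Given two such sections near $x$, write $r[\alpha]-r'[\alpha']=r''[\beta]$ in $H_1(\rho^{-1}(x),\Q)$. This relation persists under sliding, and $\beta_z$ is negligible if and only if $\beta$ is. So the two sections agree at all points near $x$ or at none. Hence $\cV$ is a sheaf of rational vector spaces satisfying the identity principle.

The sheaf $\cV$ is generated by the families $D\times\lambda\subset\Omega$, with $D$ in a countable basis of discs of $\C^+$ and $\lambda$ in a countable dense set of loops in $\bS$. Its complexification is a direct sum of copies of $\cV$ and also satisfies the identity principle. Proposition \ref{duality} gives $\phi:\cV\to\cO=\cA_\R|_S$ with $\phi([\gamma])\neq0$. It remains to find a cocycle whose periods are given by $\phi$.

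We first work over a neighbourhood $V$ of a point of $X$. At a real point, let $\rho^{-1}V$ be a ball with real centre. Its caps are simply connected, so the zero cocycle has the required periods.

At a nonreal point, choose a disc $V$ over which $\rho$ has a section $x\mapsto(p(x),I_0)$. For each path $\alpha$ which lies in a cap and starts on this section, choose a product of discs $Q_\alpha=D\times W\subset\rho^{-1}V$ around its end point, such that $\alpha$ slides over all of $D$. For $q\in Q_\alpha$ over $z$, let $\alpha_q$ be $\alpha_z$ followed by a path to $q$ in $\{z\}\times W$. The sets $Q_\alpha$ cover $\rho^{-1}V$. Put
\[c_{\alpha\beta}(q)=\phi([\alpha_q-\beta_q]),\qquad q\in Q_\alpha\cap Q_\beta .\]
By sliding, these germs form sections of $\SR_\R$, and they satisfy the cocycle condition. If $\delta$ is a path from $q$ to $q'$ in $Q_\alpha$ which lies in a cap, then $\alpha_{q'}-\alpha_q$ is homologous to $\delta$. Summing over the arcs of a subdivided loop shows that the periods of $c$ are given by $\phi$.

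Over the intersection of two such neighbourhoods, the difference of the two local classes has no periods. It is zero by Theorem \ref{main1}, applied to each component. So the local classes define a section of $R^1\rho_*\SR_\R$. The Leray spectral sequence gives the exact sequence
\[H^1(\Omega,\SR_\R)\longrightarrow H^0(X,R^1\rho_*\SR_\R)\longrightarrow H^2(X,\cA_\R).\]
The sheaf $\cA_\R$ is a direct summand of the direct image of $\cO$ under the finite map $Y\to X$. So the last group vanishes by (F1), and our section comes from a global class with periods $\phi$.
\end{proof}

\subsection{Solvability of the first and second Cousin problems}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1}, for each of the four sheaves, $H^1(\Omega,\cG)=0$ if and only if $\Omega$ is separated and all $\cG$-cocycles have trivial holonomy. So we may assume that $\Omega$ is separated.

(1) This follows from Lemma \ref{holonomy}(2) and Theorem \ref{periods}.

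(2) If $\gamma$ is not negligible, take an $\SR_\R$-cocycle $c$ with period $P\neq0$ along $\gamma$. For a suitable real $s$, the cocycle $\exp(sc)$ has holonomy $e^{sP}\neq1$.

If a cap loop $\gamma$ is nonzero in $H_1(\Omega,\Z)$, some character $H_1(\Omega,\Z)\to\C^*$ is nontrivial on it. Consider the corresponding flat line bundle. The union $U_0$ of all balls in $\Omega$ with real centre deformation retracts onto $\Omega\cap\R$, so the flat bundle is trivial on $U_0$. Cover $\Omega$ by $U_0$ and by balls disjoint from $\R$. The transition functions are then locally constant $\C^*$-valued functions on subsets of $\bH\setminus\R$. Read as stem germs, they form an $\SR_\R^*$-cocycle with nontrivial holonomy along $\gamma$.

Conversely, assume both conditions and let $c$ be an $\SR_\R^*$-cocycle. Differentiate stem germs with respect to $z$. By (1), $c_{kl}'/c_{kl}=a_k-a_l$ with $a_k\in\SR_\R(U_k)$. After refining, $a_k=b_k'$ with $b_k\in\SR_\R(U_k)$. The equivalent cocycle $c_{kl}e^{b_l-b_k}$ is locally constant with values in $\C^*$. Its holonomy factors through $H_1(\Omega,\Z)$ and is therefore trivial.

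(3) The first assertion follows from Lemma \ref{holonomy}(2). If $H^1(\Omega,\SR^*)=0$, then in particular all $\SR_\R^*$-cocycles have trivial holonomy, so $H^1(\Omega,\SR_\R^*)=0$.

(4) By (3), it suffices to show that negligible loops are vanishing. Each cap is simply connected or an annulus. Let $\mathcal N'$ consist of the cap loops which are null-homotopic in their cap, together with all loops in annular caps whose core is vanishing. These loops are vanishing, and $\mathcal N'$ satisfies (N2).

For (N1), by Remark \ref{near} it suffices to check that small slides preserve both $\mathcal N'$ and its complement. Null-homotopic loops remain null-homotopic. Any other loop is homotopic to $\gamma^k$, with $k\ne0$ and $\gamma$ a simple core curve. The slide $\gamma_z$ is simple, so it is null-homotopic or a core of its cap. It is vanishing if and only if $\gamma$ is. Hence $\gamma_z^k\in\mathcal N'$ if and only if $\gamma^k\in\mathcal N'$. Thus $\mathcal N\subset\mathcal N'$.
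\end{proof}

\subsection{Dependence on the conformal structure}

Consider the ring
\[\Lambda=\Z[\tfrac1{30}][u^{\pm1},v^{\pm1}]/(v^2-u^8-1)\]
with the involution $\tau(u,v)=(-u,-v)$. Let $G\subset SL_2(\Lambda)$ be generated by the matrices
\[E^+(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad E^-(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad r\in\Lambda .\]
The involution $\tau$ acts on $G$ entrywise.

\begin{lemma}\label{rigid}
The group $G$ is finitely generated. If $\theta:G\to GL_2(\C)$ is a nontrivial homomorphism, then
\[\chi_\theta(r)=\tr\theta\bigl(E^+(r)E^-(1)\bigr)-2\]
is a unital ring homomorphism $\Lambda\to\C$.
\end{lemma}

\begin{proof}
For a unit $a$ put $n(a)=E^+(a)E^-(-a^{-1})E^+(a)$ and $d(a)=n(a)n(1)^{-1}=\mathrm{diag}(a,a^{-1})$. Conjugation by $n(a)$ interchanges $E^+(\Lambda)$ and $E^-(\Lambda)$, and
\[d(a)E^\pm(r)d(a)^{-1}=E^\pm(a^{\pm2}r).\]
Hence $G$ is generated by $d(30)$, $d(u)$, $d(v)$ and the $E^\pm(r)$ with $r\in\{1,u,v,uv\}$.

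Taking $a=2^{\pm1}$ shows that $E^\pm(3r)$ is a commutator. So $G$ is perfect and $\theta(G)\subset SL_2(\C)$. It also shows that $\theta(E^\pm(r))$ is conjugate to its fourth power. Its eigenvalues therefore satisfy $\lambda^4\in\{\lambda,\lambda^{-1}\}$, whence $\lambda^{15}=1$. Since $E^\pm(r)=E^\pm(r/15)^{15}$, all the matrices $\theta(E^\pm(r))$ are unipotent.

The groups $\theta(E^\pm(\Lambda))$ are conjugate, commutative, unipotent and nontrivial. Each has a unique invariant line. The two lines differ, since otherwise $\theta(G)$ would be abelian and hence trivial. In a suitable basis,
\[\theta(E^+(r))=E^+(f(r)),\qquad\theta(E^-(r))=E^-(g(r))\]
with $f,g$ additive. The matrix $\theta(n(a))$ interchanges the two lines, so its diagonal entries $1-f(a)g(a^{-1})$ vanish. Rescale the basis so that $f(1)=g(1)=1$. Then $\theta(n(a))=n(f(a))$ and $\theta(d(a))=d(f(a))$. So $f$ is multiplicative on units. Units generate $\Lambda$ additively, hence $f$ is a ring homomorphism. Finally, $\chi_\theta=f$.
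\end{proof}

We next encode $G$ by simple closed curves in a punctured plane. Let $\Sigma$ be a finite generating set of $G$, invariant under inversion and under $\tau$. A map $\Sigma\to GL_2(\C)$ extends to a homomorphism exactly when it respects all relations $s_1\cdots s_m=1$, $s_j\in\Sigma$, that hold in $G$. These are polynomial conditions. By Hilbert's basis theorem there is $M\geq2$ such that the relations with $m\le M$ suffice.

Let $N=M|\Sigma|$. Let $\nu_0,\dots,\nu_{N-1}$ be a list of $\Sigma$ repeated $M$ times, and put $\nu_{k+N}=\tau(\nu_k)$. Set
\[P=\{\xi\in\C:\xi^{2N}\ne1\}.\]
The group $\pi_1(P,0)$ is free on the loops $x_0,\dots,x_{2N-1}$, where $x_k$ runs radially towards $e^{\pi\iota k/N}$, encircles it positively and returns. Define a surjection $\nu:\pi_1(P,0)\to G$ by $\nu(x_k)=\nu_k$. The map $\xi\mapsto-\xi$ induces $\tau$ on $G$.

A \emph{relator} is a nonempty word $x_{k_1}\cdots x_{k_m}\in\ker\nu$ with $k_1<\dots<k_m$. There are finitely many relators. Each relator $r$ is freely homotopic to a simple polygon, namely the boundary of a thin neighbourhood of the union of the corresponding radii. Let $W_r\subset P$ be an open polygonal annulus having this polygon as its core.

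\begin{lemma}\label{relators}
A homomorphism $\theta:\pi_1(P,0)\to GL_2(\C)$ which kills all relators factors through $\nu$.
\end{lemma}

\begin{proof}
If $\nu_k=\nu_l$, choose $j\ne k,l$ with $\nu_j=\nu_k^{-1}$. This is possible because each element of $\Sigma$ occurs $2M\geq4$ times. Then $\theta(x_k)=\theta(x_j)^{-1}=\theta(x_l)$, so $\theta$ defines a map on $\Sigma$. Every word of length at most $M$ in $\Sigma$ is a subsequence of $\nu_0,\dots,\nu_{N-1}$. So this map respects all relations of length at most $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
{\bf The domains.} Regard $\C$ as a subset of $\bS$ by stereographic projection. For $0<|\eta|^2<3$ and $\xi\in\C$ put
\[\Phi(\eta,\xi)=\bigl(4\iota+\eta^2,\ \xi\eta/|\eta|\bigr)\in\C^+\times\bS .\]
This is a double covering of its image, with deck transformation $(\eta,\xi)\mapsto(-\eta,-\xi)$. For $0<\ve<1$ let $A_\ve=\{\ve<|\eta|^2<1\}$. Choose pairwise disjoint open sectors $\Theta_r\subset\{\operatorname{Re}\eta>0\}$ with vertex $0$, one for each relator. Define
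\begin{align*}
\Omega_\ve^0&=\Phi(A_\ve\times P),\\
\Omega_\ve^r&=\Phi\bigl(\{\eta\in\Theta_r:\ve<|\eta|^2<3\}\times W_r\bigr)\\
&\qquad\cup\Phi\bigl(\{\eta\in\Theta_r:2<|\eta|^2<3\}\times\C\bigr),\\
\Omega_\ve&=\Omega_\ve^0\cup\bigcup_r\Omega_\ve^r .
\end{align*}
The set $\Omega_\ve$ is a bounded semialgebraic domain. Its nonempty intersections with the spheres $x+y\bS$ are rotated copies of $P$, of some $W_r$, or of $\C$. So it is separated.

Loops in the caps of the last two types are vanishing, as one sees by moving $\eta$ outwards in $\Theta_r$. Since $A_\ve$ is connected, the loops $\Phi(\eta,r)$ are vanishing for all $\eta\in A_\ve$ and all relators $r$.

Put $\zeta=z-4\iota=\eta^2$. For $\ve,\ve'\in(0,1)$, take a radial diffeomorphism of the $\zeta$-plane which is the identity for $|\zeta|\geq1$ and maps $|\zeta|=\ve$ to $|\zeta|=\ve'$. Its product with the identity of $\bS$ extends to a diffeomorphism of $\bH$. This diffeomorphism preserves slices, permutes spheres and maps $\Omega_\ve$ onto $\Omega_{\ve'}$.

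{\bf Vanishing for small $\ve$.} Let $c$ be an $\SR^*$-cocycle on $\Omega_\ve$. For $\eta\in A_\ve$, evaluate the holonomy germs along the loops $\Phi(\eta,g)$, $g\in\pi_1(P,0)$, at the point $4\iota+\eta^2$. By Lemmas \ref{holonomy}(2) and \ref{relators}, this gives a homomorphism $\theta_\eta:G\to GL_2(\C)$, defined up to conjugation. Its traces are holomorphic in $\eta$, by Lemma \ref{holonomy}(1) and Remark \ref{near}. Moreover, $\theta_{-\eta}$ is conjugate to $\theta_\eta\circ\tau$.

The number $\chi_{\theta_\eta}(1)$ is $0$ if $\theta_\eta$ is trivial and $1$ otherwise, so it is constant on $A_\ve$. Suppose that it equals $1$. By Lemma \ref{rigid},
\[\eta\mapsto\bigl(\chi_{\theta_\eta}(u),\chi_{\theta_\eta}(v)\bigr)\]
is an odd holomorphic map from $A_\ve$ to the curve $v^2=u^8+1$.

The smooth compactification $\Gamma$ of this curve has genus three. The involution $\tau$ fixes no affine point, and it interchanges the two points at infinity, where $v/u^4=\pm1$. By compactness, $\tau$ moves every point of $\Gamma$ by a hyperbolic distance at least some $\delta>0$. On the other hand, the hyperbolic length of the core circle of $A_\ve$ tends to $0$ with $\ve$, and this circle contains pairs $\eta,-\eta$. Fix $\ve$ so small that this length is less than $\delta$; the choice does not depend on $c$. The Schwarz--Pick lemma then gives a contradiction.

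Thus every $\theta_\eta$ is trivial. By Lemma \ref{holonomy}(1), all holonomy germs on the caps of $\Omega_\ve^0$ are trivial. All other cap loops are vanishing, so $c$ is trivial by Theorem \ref{main1}.

{\bf Nonvanishing for $\ve=1/2$.} Let $s=e^{\pi\iota/4}(\zeta+\frac12)$. The zero of $s$ is $\zeta=-\frac12$, and the zeroes of $s^4+1$ are $\zeta=\frac12$, $-\frac32$, $-\frac12\pm\iota$. So on $\frac12<|\zeta|<1$ both functions are zero-free and have winding number one. Hence $s/\zeta$ and $(s^4+1)/\zeta$ have holomorphic square roots there. The functions
\[u=\eta\sqrt{s/\zeta},\qquad v=\eta\sqrt{(s^4+1)/\zeta}\]
are odd and zero-free on $A_{1/2}$, and $v^2=u^8+1$. Evaluation at $\eta$ gives nontrivial homomorphisms $\theta_\eta:G\to SL_2(\C)$, holomorphic in $\eta$, with $\theta_{-\eta}=\theta_\eta\circ\tau$.

Let $\tilde P$ be the universal covering of $P$, and let $J$ be the lift of $\xi\mapsto-\xi$ which fixes the base point. Then $A_{1/2}\times\tilde P\to\Omega_{1/2}^0$ is a Galois covering with group $\pi_1(P,0)\rtimes\langle J\rangle$. Because $\theta_{-\eta}=\theta_\eta\circ\tau$, the formulas
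\[g(\eta,\tilde\xi,m)=\bigl(\eta,g\tilde\xi,\theta_\eta(\nu g)m\bigr),\qquad J(\eta,\tilde\xi,m)=(-\eta,J\tilde\xi,m)\]
define an action of this group on $A_{1/2}\times\tilde P\times GL_2(\C)$. The quotient is a principal bundle over $\Omega_{1/2}^0$.

Local sections of the covering trivialize this bundle, with transition functions locally of the form $\theta_{\sqrt\zeta}(\nu g)$. These are holomorphic functions of $z$ alone, so they form an $\SR^*$-cocycle $c$. Its holonomy along $\Phi(\eta,g)$ is, up to conjugation and inversion, the germ of $\theta_\eta(\nu g)$. It is nontrivial when $\nu g=E^+(1)$.

On the separated domain $\Omega_{1/2}^0\cap\Omega_{1/2}^r$ the holonomy is trivial, because $\nu(r)=1$. By Theorem \ref{main1}, $c_{kl}=h_k^r(h_l^r)^{-1}$ there. Add the pairwise disjoint sets $\Omega_{1/2}^r$ to the covering and put $c_{kr}=h_k^r$. This extends $c$ to a cocycle on $\Omega_{1/2}$ with nontrivial holonomy. So $\Omega=\Omega_\ve$, with $\ve$ small, and $\Omega'=\Omega_{1/2}$ have the required properties.
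\end{proof}

\begin{remark}
The conditions in Theorem \ref{main2}(1),(2) pass from $\Omega$ to $\Omega'$. Hence on $\Omega'$ all additive and all slice--preserving multiplicative Cousin problems are solvable, although $H^1(\Omega',\SR^*)\neq0$. The pair $\Omega,\Omega'$ also shows that neither implication in Theorem \ref{main2}(3) can be reversed.
\end{remark}

\section{Applications to star--shaped domains, divisors and jet interpolation}\label{applications}

For star--shaped domains the criteria take a simple form, also for $\SR^*$.

\begin{theorem}[Star--shaped domains]\label{star}
Let $\Omega$ be star--shaped with respect to a real point, for instance a convex domain meeting $\R$. Let $\cG$ be any of the four sheaves. Then $H^1(\Omega,\cG)=0$ if and only if every set $\Omega\cap(x+y\bS)$ is connected.
\end{theorem}

\begin{proof}
Homotheties centred at the real point permute the spheres $x+y\bS$, so they deform every cap loop to that point. By Theorem \ref{main1} and Lemma \ref{holonomy}(2), vanishing is equivalent to $\Omega$ being separated. This holds if all the sets $\Omega\cap(x+y\bS)$ are connected.

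Conversely, let $X$ be Hausdorff and let $q,q'\in\Omega$ lie on one sphere. The segments from the centre to $q$ and to $q'$ project to two lifts in $X$ of the same path in $B$, with the same initial point. Such lifts coincide, so $\rho(q)=\rho(q')$.
\end{proof}

\begin{example}
Let $a_0>0$ and $0<a_1\le a_2\le a_3$, and consider the ellipsoid
\[\Omega=\Bigl\{x_0+x_1i+x_2j+x_3k:\ \sum_{m=0}^3x_m^2/a_m^2<1\Bigr\}.\]
Its intersections with spheres are copies of the sets $\{I\in\bS:\sum_{m=1}^3 I_m^2/a_m^2<c\}$, $c>0$. These are all connected exactly when $a_2=a_3$. So $H^1(\Omega,\SR^*)=0$ if and only if $a_2=a_3$.

By Theorem \ref{main2}(4), $H^1(\Omega,\SR^*)=0$ also for every Euclidean ball, whatever its centre, and for $\bH\setminus\{i,-i\}$. It fails for the separated domain $\bH\setminus(\R+i\R)$.
\end{example}

A \emph{divisor} on $\Omega$ is a section of $\varpi^{-1}(\cM^\times/\cA^*)$, that is, an invertible semiregular function given locally up to right multiplication by units. It is \emph{principal} if it comes from a global section of $\varpi^{-1}\cM^\times$.

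A \emph{jet of order $m$ along a cap} $x$ is a class in $\cA_x/(p-p(x))^{m+1}\cA_x$. At a real point this is a Taylor jet. Along a nonreal cap it is a truncated spherical expansion. The next result extends the divisor and interpolation theorems of \cite{PV} to their exact range of validity.

\begin{theorem}[Divisors and jets]\label{jets}
For any domain $\Omega\subset\bH$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is separated;
\item[(b)] every divisor on $\Omega$ is principal;
\item[(c)] arbitrary finite jets along any locally finite family of distinct caps are attained by a function in $\SR(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By Lemma \ref{caps}, a divisor descends to a section of $\cM^\times/\cA^*$ on $X$. Its support is closed and discrete, so Lemma \ref{weier} gives (b).

Since $\rho$ is open, a locally finite family of caps is a closed discrete set $Z\subset X$. By (F2), choose a holomorphic $F:Y\to\bH_\C$ with the given jets on $Z$ and the reflected jets on $\sigma(Z)$. Then $(F+F^\#)/2$ proves (c).

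If (a) fails, take distinct points $a,b\in X$ which are limits of the same sequence. Every $F\in\cA(X)$ is continuous, so $F(a)=F(b)$. Hence the values $0$ along $a$ and $1$ along $b$ are not attained, and (c) fails. For the same reason, the divisor which equals $p-p(a)$ at $a$ and is trivial elsewhere is not principal.
\end{proof}

\end{document}
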